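\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\L}{\mathcal{L}}

\begin{document}

\title[Mahler's inequality for even $s$-concave functions]
{An elementary proof of Mahler's inequality for even $s$-concave functions
in dimensions 1 and 2.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the sharp lower bounds of Fradelizi
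and Nakhle for the volume product of even $s$-concave functions in the plane,
when $1/s$ is an integer. It consists of two applications of one elementary
lemma: the first finds a box under the graph of the polar function, and the
second uses this box to bound the integral from below. No smoothness and no known
case of Mahler's conjecture are needed, and both signs of $s$ come from the same
inequality. For $s<0$, we also prove, in every dimension, their conjectured
comparison between a function and its double $s$-polar.
\end{abstract}
\maketitle

\section{Introduction.}

For a centrally symmetric convex body $K\subset\R^n$, write $|K|$ for its volume
and $K^\circ=\{y;\ \langle x,y\rangle\le1,\ \forall x\in K\}$ for its polar. By
the Blaschke--Santal\'o inequality, the product $|K||K^\circ|$ is largest for
ellipsoids. Mahler \cite{Mah2} conjectured that it is smallest for the cube:
\[
|K||K^\circ|\ge\frac{4^n}{n!}.
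\]
He settled the planar case \cite{Mah1}. Unconditional bodies were treated by Saint
Raymond \cite{SR} and Meyer \cite{M}, and zonoids by Reisner \cite{Re}. Dimension
three is due to Iriyeh and Shibata \cite{IS}, with further proofs in
\cite{FHMRZ,CLXX}. A proof in all dimensions is given in a recent preprint of
OpenAI \cite{OAI}.

We are concerned with the version of this problem for functions.

\begin{definition}
Let $s\ne0$. We call $g:\R^n\to\R_+$ $s$-concave if the set $\{g>0\}$ is convex
and, on this set, $g^s$ is concave when $s>0$ and convex when $s<0$. Its $s$-polar
is
\[
\L_sg(y)=\inf_{\{x;\,g(x)>0\}}\frac{(1-s\langle x,y\rangle)_+^{1/s}}{g(x)}.
\]
\end{definition}

\begin{conjecture}[{\cite[Conjecture 1.2]{FN}}]\label{conj}
If $s>-\frac1n$ and $g:\R^n\to\R_+$ is even and $s$-concave, with
$0<\int g<+\infty$, then
\begin{equation}\label{eq:conj}
\int_{\R^n}g\int_{\R^n}\L_sg\ge\frac{4^n}{(1+s)\cdots(1+ns)}.
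\end{equation}
\end{conjecture}

For $s>0$, this is known on the line \cite{FM} and for unconditional functions
(see \cite{FGSZ}). The limiting log-concave case $s=0$ was proved in the plane in
\cite{FN0}. Our purpose is to give a simpler proof of the main theorem of
Fradelizi and Nakhle \cite[Theorem 1.3]{FN}, which is the case $n=2$ of the
following statement.

\begin{theorem}\label{thm:pos}
Conjecture \ref{conj} is true if $n\in\{1,2\}$ and $1/s$ is a positive integer.
The function $\one_{[-1,1]^n}$ gives equality.
\end{theorem}

The same argument yields their second planar result \cite[Theorem 1.6]{FN}. Let
$\F$ be the class of convex functions $\f:\R^n\to(0,+\infty)$ such that, for each
$x\ne0$, $\f(tx)\to+\infty$ as $t\to+\infty$ and $\f(tx)/t$ is non-increasing in
$t>0$.

\begin{theorem}\label{thm:neg}
Let $n\in\{1,2\}$ and let $-1/s$ be an integer larger than $n$. If $g$ is even and
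$g^s\in\F$, then
\[
\int_{\R^n}g\int_{\R^n}\L_sg\ge\frac{1}{1+ns}\cdot\frac{4^n}{(1+s)\cdots(1+ns)}.
\]
The function $\max(1,\|x\|_\infty)^{1/s}$ gives equality.
\end{theorem}

The next statement was proved for $n=1$ in \cite[Theorem 1.8]{FN} and proposed for
general $n$ as \cite[Conjecture 1.7]{FN}.

\begin{theorem}\label{thm:bip}
Let $n\ge1$ and $-\frac1n<s<0$. If $g:\R^n\to\R_+$ is even and $s$-concave, with
$0<\int g<+\infty$, then
\[
\int_{\R^n}g\ge(1+ns)\int_{\R^n}\L_s\L_sg.
\]
The indicator of any centrally symmetric convex body gives equality.
\end{theorem}

\begin{corollary}\label{cor}
In the plane, Conjecture \ref{conj} is true for every $s>-\frac12$ such that $1/s$
is an integer.
\end{corollary}

In \cite{FN}, the planar theorems are obtained by lifting $g$ to a convex body of
higher dimension, with one construction for each sign of $s$, and by checking that
this body satisfies an equipartition criterion from \cite{FHMRZ}. The check needs
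a separate theorem on the line and an induction, which starts from Mahler's planar
theorem for $s>0$ and from \cite{IS} for $s<0$. The criterion itself is proved by
passing to smooth strictly convex bodies, carrying the partition over to the polar
body, and applying Stokes' theorem on each piece. One may now replace the
criterion by the theorem of \cite{OAI}. This works in every dimension, but rests
on a special conformal map and a mass estimate for holomorphic maps.

None of these results is used below. Our point is that the polar does not have to
be partitioned at all. It contains an explicit box, and this inclusion already
gives the sharp bound on its integral. Both facts follow from Lemma \ref{lem:key},
whose proof is the identity $H+\e H=(1+\e)H$ for a convex set $H$, together with
Fubini's theorem. The outcome is a single recursion, \eqref{eq:rec}, which also
proves the one-dimensional case and Mahler's planar theorem.

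Several ingredients are borrowed. The simultaneous equipartition of two
consecutive powers and the induction on the exponent come from \cite{FN}, where
the case $n=1$ of \eqref{eq:rec} also appears. Producing points of the polar body
from the orthants of a body is Meyer's idea \cite{M}, developed in
\cite{IS,FHMRZ}. Lemma \ref{lem:key} is a weighted form of the classical
monotonicity of mixed volumes \cite[Section 5.1]{Sch}; see \cite{Al} for another
use of its unweighted case in a problem of Mahler type. The bodies of section 2
are variants of those in \cite{AKM,FGSZ,FN}.

In section 2, we express the volume product, for either sign of $s$, through a
concave function. Section 3 contains the main argument and the proof of Theorem
\ref{thm:pos}; it does not use subsection 2.2. The statements for $s<0$ are
deduced in section 4.

\section{Associated concave functions and convex bodies.}

By a \emph{profile} on $\R^n$ we mean a non-negative, upper semi-continuous,
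concave function $f$, not identically zero, defined on a convex body
$C_f\subset\R^n$. Integrals involving $f$ are taken over $C_f$; in particular
$\int f^0=|C_f|$. A profile on $\R^0$ is a positive number, and integration is
then evaluation. Put
\[
K(f)=\{(x,t)\in C_f\times\R;\ |t|\le f(x)\}.
\]
As $f$ runs over the even profiles, $K(f)$ runs over the convex bodies of
$\R^n\times\R$ that are invariant under $x\mapsto-x$ and under $t\mapsto-t$.
Polarity preserves this class, so $K(f)^\circ=K(\L f)$ for an even profile $\L f$.
Explicitly,
\[
C_{\L f}=C_f^\circ,\qquad
\L f(y)=\inf_{\{x;\,f(x)>0\}}\frac{1-\langle x,y\rangle}{f(x)}.
\]
For $m\ge0$, we set
\[
P_m(f)=\int f^m\int(\L f)^m.
\]
If $T$ is linear and invertible, then $\L(f\circ T)=(\L f)\circ(T^{-1})^*$, hence
$P_m(f\circ T)=P_m(f)$.

For $v\ne0$, let $\Pi_vf(z)$ be the maximum of $f$ on the line $z+\R v$. This is a
profile on $v^\perp$, whose domain is the orthogonal projection of $C_f$. For even
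$f$, let $f_i$ be the restriction of $f$ to $e_i^\perp$. The polar of a central
section of a convex body is the projection of its polar. For the section of $K(f)$
by $e_i^\perp\times\R$, this reads
\begin{equation}\label{eq:sec}
\L(f_i)=\Pi_{e_i}(\L f).
\end{equation}

In both cases below, $g$ is even and $s$-concave on $\R^n$, with
$0<\int g<+\infty$. Such a function is non-increasing along the rays issued from
the origin, and $\{g>0\}$ is a neighborhood of the origin.

\subsection{Case $s>0$.}
Let $m=1/s$ and $U=\{g>0\}$. By concavity, $g\ge2^{-m}g(0)$ on $\frac12U$. Thus
the convex set $U$ has finite positive volume, so it is bounded. The closure of
$\{(x,t)\in U\times\R;\ |t|\le g(x)^s\}$ is therefore $K(f)$ for an even profile
$f$, which agrees with $g^s$ in the interior of $U$. Taking the closure does not
change the polar, so $\L_sg(my)$ equals $\L f(y)^m$ for $y\in C_f^\circ$, and
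vanishes otherwise. Hence
\begin{equation}\label{eq:pos}
\int_{\R^n}g\int_{\R^n}\L_sg=m^nP_m(f).
\end{equation}

\subsection{Case $-\frac1n<s<0$.}
Let $p=-1/s$ and $m=p-n>0$, and consider the even convex function
$\f=g^s:\R^n\to(0,+\infty]$. Define
\[
N(x,t)=\inf_{\lambda>|t|}\lambda\,\f(x/\lambda),\qquad (x,t)\in\R^n\times\R.
\]
Since $\lambda\f(x/\lambda)$ is convex in $(x,\lambda)$ for $\lambda>0$, the
function $N$ is convex. It is also finite, positively homogeneous, and even in $x$
and in $t$. The convex set $\{\f\le2\f(0)\}$ has finite positive volume, so it
lies in an open Euclidean ball centered at $0$, of radius $R$ say. Convexity gives
$\f(x)\ge\f(0)\max(1,\|x\|_2/R)$, hence $N(x,t)\ge\f(0)\max(|t|,\|x\|_2/R)$. Thus
$N$ is a norm. Its unit ball is $K(f)$ for an even profile $f$, and the unit ball
of the dual norm $N^*$ is $K(\L f)$.

By the definition of $N$ for the first identity, and by $N=N^{**}$ and the
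evenness of $N^*$ in its last variable for the second,
\[
N^*(y,1)=\sup_{z\in\R^n}\frac{1+\langle z,y\rangle}{\f(z)},\qquad
N(x,1)=\sup_{y\in\R^n}\frac{1+\langle x,y\rangle}{N^*(y,1)}.
\]
In terms of $\L_s$, these identities say that
\begin{equation}\label{eq:bip}
\L_sg(py)=N^*(y,1)^{-p},\qquad
\L_s\L_sg(x)=N(x,1)^{-p}=\sup_{0<\rho<1}\rho^pg(\rho x).
\end{equation}
The substitution $x=tz$ gives
\[
\int f^m=\int_{K(f)\cap\{t>0\}}mt^{m-1}\,dx\,dt
=\int_{\R^n}\int_0^{1/N(z,1)}mt^{p-1}\,dt\,dz=\frac mp\int_{\R^n}N(z,1)^{-p}\,dz,
\]
and likewise for $\L f$ and $N^*$. As $m/p=1+ns$, we obtain
\begin{equation}\label{eq:neg}
\int_{\R^n}\L_s\L_sg\int_{\R^n}\L_sg=\frac{p^nP_m(f)}{(1+ns)^2}.
\end{equation}

\section{Proof of the inequality for $s>0$.}

By \eqref{eq:pos}, Theorem \ref{thm:pos} is the case $m\ge1$ of the following
theorem. The case $m=0$, $n=2$ is Mahler's planar inequality.

\begin{theorem}\label{thm:main}
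Let $n\in\{0,1,2\}$ and let $m\ge0$ be an integer. Every even profile $f$ on
$\R^n$ satisfies
\[
P_m(f)\ge\frac{4^n\,m!}{(m+n)!},
\]
with equality when $f$ is the constant $1$ on $[-1,1]^n$.
\end{theorem}

We need two lemmas. Throughout this section, $m\ge0$ is an integer, and a term
carrying the factor $m$ is omitted when $m=0$.

\begin{lemma}\label{lem:key}
Let $f$ be a profile on $\R^n$, not necessarily even, let $b\ge0$ and let
$v_1,\dots,v_k\in\R^n\setminus\{0\}$. Suppose that a translate $Z$ of
$[0,v_1]+\dots+[0,v_k]$ is contained in $C_f$ and that $f\ge b$ on $Z$. Then
\begin{equation}\label{eq:key}
(m+n)\int f^m\ge mb\int f^{m-1}+\sum_{j=1}^k\|v_j\|_2\int(\Pi_{v_j}f)^m.
\end{equation}
\end{lemma}

\begin{proof}
Let $H=K(f)\cap\{t\ge0\}$. Let $\mu$ be the product of the Lebesgue measure on
$\R^n$ and the measure $mt^{m-1}dt$ on $\R_+$, the latter being replaced by the
Dirac mass at $0$ if $m=0$. Then $\mu(H)=\int f^m$, and $\mu$ is homogeneous of
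degree $m+n$. Since $H$ is convex and contains $Z\times[0,b]$, for $\e>0$ we have
\[
H+\e(Z\times[0,b])\subset(1+\e)H.
\]
Up to a horizontal translation, which preserves $\mu$, the set on the left is
obtained by adding $k+1$ segments to $H$, one after the other. The vertical
segment, added first, replaces $f$ by $f+\e b$, so the measure grows by at least
$\e mb\int f^{m-1}$. Adding $[0,\e v_j]$ lengthens by $\e\|v_j\|_2$ the chord on
each line parallel to $v_j$ that meets $H$. These are the lines through the points
$(z,t)$ with $z$ in the domain of $\Pi_{v_j}f$ and $0\le t\le\Pi_{v_j}f(z)$. By
Fubini's theorem, the measure grows by at least $\e\|v_j\|_2\int(\Pi_{v_j}f)^m$.
Thus $\e^{-1}((1+\e)^{m+n}-1)\int f^m$ is at least the right-hand side of
\eqref{eq:key}, and we let $\e\to0$.
\end{proof}

The second lemma is the equipartition used in \cite{FN}.

\begin{lemma}\label{lem:equi}
Let $f$ be an even profile on $\R^n$, with $n\in\{1,2\}$. After an invertible
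linear change of variables, each orthant carries the fraction $2^{-n}$ of
$\int f^m$ and, if $m\ge1$, of $\int f^{m-1}$.
\end{lemma}

\begin{proof}
For $n=1$, this is evenness. For $n=2$, let $F(\theta)$ and $G(\theta)$ be the
integrals of $f^m$ and $f^{m-1}$, in polar coordinates, from the angle $0$ to the
angle $\theta$; take $G=F$ if $m=0$. These are increasing homeomorphisms of $\R$.
Since $f$ is even, we may multiply them by constants so that both increase by $2$
on every interval of length $\pi$. Put $\Phi=G\circ F^{-1}$ and
$D(\tau)=\Phi(\tau+1)-\Phi(\tau)$. Then $D(0)+D(1)=2$, so $D(\tau)=1$ for some
$\tau$. The lines through the origin with angles $F^{-1}(\tau)$ and
$F^{-1}(\tau+1)$ bound four sectors, across each of which $F$ and $G$ increase by
$1$. Take these lines as axes.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We argue by induction on $m+n$. If $n=0$, then $\L f=1/f$ and $P_m(f)=1$. Let
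$n\in\{1,2\}$, choose coordinates as in Lemma \ref{lem:equi}, and put
\[
I=(m+n)\int f^m,\qquad a_i=\frac2I\int f_i^m,\qquad b=\frac mI\int f^{m-1}.
\]

\smallskip
\noindent\emph{Step 1: $K(f)^\circ$ contains the box
$B=\prod_{i=1}^n[-a_i,a_i]\times[-b,b]$.}
Let $x\in C_f$ have no zero coordinate, and let $Q$ be the closed orthant
containing it. Each line parallel to $x$ meets $\partial Q$ exactly once, and the
projection onto $x^\perp$ multiplies the measure on the face $Q\cap e_i^\perp$ by
$|x_i|/\|x\|_2$. Hence
\[
\|x\|_2\int\big(\Pi_x(f|_Q)\big)^m\ge\sum_{i=1}^n|x_i|\int_{Q\cap e_i^\perp}f^m
=2^{1-n}\sum_{i=1}^n|x_i|\int f_i^m,
\]
where the equality holds because $f$ is even and $n\le2$. Being even and concave,
$f$ is at least $f(x)$ on $[0,x]$. So Lemma \ref{lem:key} applies to $f|_Q$ and
this segment, at height $f(x)$. By the equipartition, it gives
\[
2^{-n}I\ge2^{-n}mf(x)\int f^{m-1}+2^{1-n}\sum_{i=1}^n|x_i|\int f_i^m,
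\]
that is, $bf(x)+\sum_ia_i|x_i|\le1$. Therefore $b|t|+\sum_ia_i|x_i|\le1$ on a
dense subset of $K(f)$, hence on all of $K(f)$. This means that
$B\subset K(f)^\circ$.

\smallskip
\noindent\emph{Step 2: the recursion.}
By Step 1, $\L f$ is defined and at least $b$ on $\prod_i[-a_i,a_i]$. Lemma
\ref{lem:key}, applied to $\L f$ with $v_i=2a_ie_i$, and \eqref{eq:sec} give
\[
(m+n)\int(\L f)^m\ge mb\int(\L f)^{m-1}+2\sum_{i=1}^na_i\int(\L(f_i))^m.
\]
Multiplying by $I$, we get
\begin{equation}\label{eq:rec}
(m+n)^2P_m(f)\ge m^2P_{m-1}(f)+4\sum_{i=1}^nP_m(f_i).
\end{equation}
By the induction hypothesis, the right-hand side is at least
\[
m\,\frac{4^n\,m!}{(m+n-1)!}+4n\,\frac{4^{n-1}\,m!}{(m+n-1)!}
=(m+n)^2\,\frac{4^n\,m!}{(m+n)!},
\]
which proves the inequality. Finally, if $f=1$ on $[-1,1]^n$, then $\int f^m=2^n$
and $\L f(y)=1-\|y\|_1$ on the unit ball of $\ell_1^n$, so
$\int(\L f)^m=2^nm!/(m+n)!$.
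\end{proof}

\begin{remark}
The induction lowers $m$ by one until it reaches $0$, so it needs $m$ to be an
integer. As in \cite{FN}, the sharp planar inequality for non-integer $1/s$ is not
obtained.
\end{remark}

\section{Proof of the inequalities for $-\frac1n<s<0$.}

We keep the notation of subsection 2.2. If $n\le2$ and $p$ is an integer, then so
is $m=p-n$. Since $m+j=p(1+(n-j)s)$, Theorem \ref{thm:main} and \eqref{eq:neg}
give
\begin{equation}\label{eq:both}
\int_{\R^n}\L_s\L_sg\int_{\R^n}\L_sg\ge
\frac{1}{1+ns}\cdot\frac{4^n}{(1+s)\cdots(1+ns)}.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:neg}]
The finite convex function $\f=g^s$ tends to infinity along every ray, so it grows
at least linearly. As $p>n$, we have $0<\int g<+\infty$. Since $\f\in\F$, the
function $\rho\mapsto\rho^pg(\rho x)=(\f(\rho x)/\rho)^{-p}$ is continuous and
non-decreasing. Thus $\L_s\L_sg=g$ by \eqref{eq:bip}, and \eqref{eq:both} is the
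desired inequality. For $\f(x)=\max(1,\|x\|_\infty)$, we have
$N(x,t)=\max(|t|,\|x\|_\infty)$, so $f=1$ on $[-1,1]^n$ and equality holds.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:bip}]
Here $n$ is arbitrary and $p>n$ is real. As $g$ is non-increasing along rays,
$\rho^pg(\rho x)\le\int_0^\rho p\tau^{p-1}g(\tau x)\,d\tau$. By \eqref{eq:bip},
\begin{equation}\label{eq:ray}
\L_s\L_sg(x)\le\int_0^1p\tau^{p-1}g(\tau x)\,d\tau.
\end{equation}
Integrating in $x$, we find
\[
\int_{\R^n}\L_s\L_sg\le\int_0^1p\tau^{p-n-1}\,d\tau\int_{\R^n}g
=\frac1{1+ns}\int_{\R^n}g.
\]
If $g$ is the indicator of the unit ball of a norm $\|\cdot\|$, then both sides of
\eqref{eq:ray} equal $\max(1,\|x\|)^{-p}$, so equality holds.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
For $s>0$, this is Theorem \ref{thm:pos}. For $s<0$, multiply the inequality of
Theorem \ref{thm:bip} by $\int\L_sg$ and use \eqref{eq:both}.
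\end{proof}

\begin{thebibliography}{FHMRZ}

\bibitem[Al]{Al} A. Aliev, \emph{Mahler-type volume inequality for convex bodies
with tetrahedral symmetry}, arXiv:2511.14991.

\bibitem[AKM]{AKM} S. Artstein-Avidan, B. Klartag and V. Milman, \emph{The
Santal\'o point of a function, and a functional form of the Santal\'o inequality},
Mathematika 51 (2004), 33--48.

\bibitem[CLXX]{CLXX} S. Chen, Y. Li, D. Xi and Z. Xu, \emph{The symmetric Mahler
inequality in dimension three via admissible shadow systems}, arXiv:2605.13795.

\bibitem[FGSZ]{FGSZ} M. Fradelizi, N. Gozlan, S. Sadovsky and S. Zugmeyer,
\emph{Transport-entropy forms of direct and converse Blaschke--Santal\'o
inequalities}, arXiv:2307.04393.

\bibitem[FHMRZ]{FHMRZ} M. Fradelizi, A. Hubard, M. Meyer, E. Rold\'an-Pensado and
A. Zvavitch, \emph{Equipartitions and Mahler volumes of symmetric convex bodies},
Amer. J. Math. 144 (2022), 1201--1219.

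\bibitem[FM]{FM} M. Fradelizi and M. Meyer, \emph{Functional inequalities related
to Mahler conjecture}, Monatsh. Math. 159 (2010), 13--25.

\bibitem[FN1]{FN0} M. Fradelizi and E. Nakhle, \emph{The functional form of Mahler
conjecture for even log-concave functions in dimension 2}, Int. Math. Res. Not.
(2023).

\bibitem[FN2]{FN} M. Fradelizi and E. Nakhle, \emph{On Mahler's conjecture for
even $s$-concave functions in dimensions 1 and 2}, arXiv:2412.12372.

\bibitem[IS]{IS} H. Iriyeh and M. Shibata, \emph{Symmetric Mahler's conjecture for
the volume product in the 3-dimensional case}, Duke Math. J. 169 (2020),
1077--1134.

\bibitem[Ma1]{Mah1} K. Mahler, \emph{Ein Minimalproblem f\"ur konvexe Polygone},
Mathematica (Zutphen) B 7 (1939), 118--127.

\bibitem[Ma2]{Mah2} K. Mahler, \emph{Ein \"Ubertragungsprinzip f\"ur konvexe
K\"orper}, \v{C}asopis P\v{e}st. Mat. Fys. 68 (1939), 93--102.

\bibitem[Me]{M} M. Meyer, \emph{Une caract\'erisation volumique de certains
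espaces norm\'es de dimension finie}, Israel J. Math. 55 (1986), 317--326.

\bibitem[OAI]{OAI} OpenAI, \emph{The symmetric Mahler conjecture and its equality
cases}, preprint, 22 September 2026, \texttt{github.com/openai/math}.

\bibitem[Re]{Re} S. Reisner, \emph{Zonoids with minimal volume-product}, Math. Z.
192 (1986), 339--346.

\bibitem[SR]{SR} J. Saint Raymond, \emph{Sur le volume des corps convexes
sym\'etriques}, S\'eminaire d'Initiation \`a l'Analyse 1980/81, Univ. Paris VI,
1981.

\bibitem[Sch]{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski
theory}, second edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
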